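\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gal}{\mathcal{G}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title{Connected components of real wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the connected components of wild character varieties for an arbitrary real simple Lie group. Apart from some irregular types with a single pole on the sphere, we show that the components outside an explicit positive locus are classified by their topological type. As an application we count the components for the split groups of types $A$, $D$, $E$ and $G_2$.
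\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with $m\geq 1$ marked points. Let $G$ be a connected non-compact Lie group with simple Lie algebra $\mathfrak g$, and fix a Cartan subspace $\mathfrak a\subset\mathfrak g$ with Weyl group $W$. To each marked point we attach a non-zero \emph{irregular type}
\[Q_i\in z^{-1}\mathfrak a_{\mathbb C}[z^{-1}],\]
whose centralizer in $G$ we denote by $H_i$. Meromorphic connections with polar parts $dQ_i$, up to simple poles, are classified by their monodromy and Stokes data, and these data form the wild character varieties of Boalch \cite{Bo}. We write $\R$ for the space of such data with values in $G$, and
\[\M=\R/\mathbf H,\qquad \mathbf H=H_1\times\dots\times H_m,\]
for the \emph{real wild character variety}. As in \cite{Bo}, the formal monodromies $h_i\in H_i$ are not fixed.

For closed surfaces, the components of real character varieties were determined by Goldman \cite{Go} for $PSL(2,\mathbb R)$ and by Hitchin \cite{Hi} for $PSL(n,\mathbb R)$. In general one expects the components which are not detected by characteristic classes to come from the positive structures of Guichard and Wienhard (see \cite{BCGGO,GW}). Here we prove the irregular form of this statement, for all $G$.

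Spaces of positive framed local systems have been described in \cite{FG,GRW}. The closest results on the remaining components concern real double Bruhat cells \cite{SSVZ,Ze}, real cluster manifolds \cite{GSV}, and triples of transverse flags for some classical groups \cite{DGR,KT}. To our knowledge, no general classification of the components of $\M$ was available.

Let $\Pi$ be the set of simple restricted roots, and let $\Pi_1$ consist of those $\alpha\in\Pi$ with $\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}=1$. We put $\Theta=\Pi_1$, except when $\mathfrak g$ is split of type $B_n$, $C_n$ $(n\geq2)$ or $F_4$, in which case $\Theta$ is the set of long simple roots. The centralizer $Z$ of $\mathfrak a$ acts on the lines $\mathfrak g_\alpha$ for $\alpha\in\Theta$, and the signs of these actions give a homomorphism
\[\chi:\pi_0(Z)\rightarrow\{\pm1\}^{\Theta}.\]

In Section \ref{sec:wild} we define $\R$ and its decomposition into the subsets $\R_\tau$ of fixed topological type $\tau$, and in Section \ref{sec:weyl} we collect what we need about Bruhat cells. Sections \ref{sec:gal} and \ref{sec:orbits} deal with galleries of flags, whose components are the orbits of a group generated by transvections over $\mathbb Z_2$. This way of counting components is that of \cite{SSVZ,Ze} for double Bruhat cells, and of \cite{Sc} for $SL(2,\mathbb R)$-Higgs bundles. In Sections \ref{sec:polygon} and \ref{sec:positive} we cut $\Sigma$ into a polygon and define the positive locus $\R^+\subset\R$ by explicit sign conditions. This leads in Section \ref{sec:components} to our main result:

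\begin{theorem}\label{main}
Suppose that $g+m\geq2$, or that $g=0$, $m=1$ and every non-zero $\alpha(Q_1)$, for $\alpha$ a restricted root, has a pole of order at least $3$. Then $\R^+$ is open, closed and $\mathbf H$-invariant, and the following hold.
\begin{enumerate}
\item[(a)] For every topological type $\tau$, the space $\R_\tau\setminus\R^+$ is connected or empty.
\item[(b)] $\R^+$ is non-empty if and only if $\Theta\neq\emptyset$ and $\alpha(Q_i)\neq0$ for all $\alpha\in W\Theta$ and all $i$.
\item[(c)] Every $\R_\tau\setminus\R^+$ is non-empty, unless $G$ is Hermitian of tube type and $\R^+\neq\emptyset$. In that case each type has a Toledo number $T(\tau)\in\mathbb Z$, and $\R_\tau$ is non-empty exactly when
\[|T(\tau)|\leq(2g-2+m)\dim\mathfrak a+\sum_{i=1}^m\ \sum_{\alpha\in W\Theta,\ \alpha>0}\ord\alpha(Q_i),\]
where $\ord$ is the order of the pole. Equality holds exactly on $\R^+$.
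\item[(d)] If $\Theta=\Pi_1$ and $\R^+\neq\emptyset$, then $\R^+/\mathbf H$ has $|{\rm coker}\,\chi|\cdot|\ker\chi|^{2g+m-1}$ components.
\end{enumerate}
\end{theorem}

Under its hypothesis the theorem determines all the components of $\M$, with one exception: for the split groups of types $B$, $C$ and $F_4$ we do not count the components inside $\R^+$. As an application we obtain an irregular counterpart of the count in \cite{Hi}, which includes exceptional groups:

\begin{corollary}\label{cor}
Let $G$ be the split real form of a simply connected complex group of rank $r\geq2$ and type $A$, $D$, $E$ or $G_2$, and let $\zeta$ be the order of the centre of $G$. Assume the hypothesis of Theorem \ref{main}. If no root vanishes on any $Q_i$, the number of connected components of $\M$ is
\[2^{mr}+\zeta^{m}+\zeta^{2g+m}.\]
Otherwise it is $2^{e}$, where $e$ is the dimension of the centre of $\mathbf H$.
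\end{corollary}

For $SL(n,\mathbb R)$ one has $\zeta=\gcd(2,n)$, and for $E_6$, $E_8$ and $G_2$ one has $\zeta=1$. The term $\zeta^{2g+m}$ counts the analogues of the Hitchin components.

\section{Real wild character varieties}\label{sec:wild}

We index the simple roots as $\alpha_j$, and identify $\Pi$ with its index set. For $J\subset\Pi$ let $H_J$ be the standard Levi subgroup, $U_J^\pm$ the two opposite unipotent radicals, and $P_J=H_JU_J^+$. Thus $Z=H_\emptyset$, and we put $N^\pm=U^\pm_\emptyset$ and $P=P_\emptyset$. Identity components carry a superscript $0$, and $B:=P^0$. The longest elements of $W$ and $W_J$ are $w_0$ and $w_{0,J}$.

By the tables of restricted roots \cite{Kn}, the set $\Pi_1$ is non-empty only if $\mathfrak g$ is split, Hermitian of tube type, $\mathfrak{so}(p,q)$ with $3\leq p\leq q-2$, or one of $\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$. In the non-split cases $\Pi_1$ is the set of long simple roots in a system of type $B$, $C$ or $F_4$. We shall use the following consequences.
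\begin{itemize}
\item The diagrams $\Theta$ and $\Pi_1$ are connected. Moreover $\Theta=\Pi\cap W\Theta$, so that $\Theta$ is stable under $-w_0$.
\item One has $|\Theta|=1$ exactly when $\mathfrak g$ is Hermitian of tube type.
\item Two adjacent roots of $\Theta$ generate a split $A_2$ or $G_2$, so both Cartan integers are odd.
\item If $i\in\Theta$ is adjacent to $j\notin\Theta$, they generate an algebra $\mathfrak{so}(2,n)$ in which $\alpha_i$ is long.
\end{itemize}

Let $r_i$ be the order of the pole of $Q_i$. After moving $Q_i$ by an element of $W$, we may assume that for $1\leq k\leq r_i$ the centralizer of the coefficients of $z^{-k},\dots,z^{-r_i}$ is a standard Levi subgroup $H_{J_{ik}}$. We write $J_i=J_{i1}$, so that $H_i=H_{J_i}$. Let $n_i\geq1$ be the number of $k$ with $J_{ik}=J_i$. This is the least order of the pole of a non-zero $\alpha(Q_i)$.

In \cite[\S7]{Bo} the Stokes multipliers at a pole are sorted by level. The factors of each level normalize the groups of higher level, so the multipliers can be regrouped into one element of $U^+_{J_{ik}}\times U^-_{J_{ik}}$ for each $k$. All the groups involved are sums of restricted root spaces at the level of Lie algebras, and so are defined over $\mathbb R$. We take the resulting equation as our definition.

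\begin{definition}
The space $\R$ consists of the tuples
\[A_l,A_l'\in G\ \ (1\leq l\leq g),\qquad C_i\in G\ \ (2\leq i\leq m),\qquad h_i\in H_i,\qquad u^\pm_{ik}\in U^\pm_{J_{ik}}\]
which satisfy $\mu_1\Gamma=1$, where
\[\mu_i=h_i\,u_{i1}^+u_{i1}^-\cdots u_{ir_i}^+u_{ir_i}^-,\qquad \Gamma=\prod_{l=1}^g[A_l,A_l']\ \prod_{i=2}^mC_i^{-1}\mu_iC_i.\]
An element $(z_i)\in\mathbf H$ conjugates $A_l,A_l'$ by $z_1$, conjugates $h_i,u_{ik}^\pm$ by $z_i$, and sends $C_i$ to $z_iC_iz_1^{-1}$.
\end{definition}

Let $\widetilde G\rightarrow G$ be the universal cover, with kernel $\pi$, and let $\widetilde H_i$ be the preimage of $H_i$. Unipotent groups lift canonically. Hence every point of $\R$ lifts to the corresponding space for $\widetilde G$, and the lifts $\tilde h_i$ are unique up to the group $\pi'=\{(z_i)\in\pi^m:z_1\cdots z_m=1\}$.

\begin{definition}
The \emph{topological type} of a point of $\R$ is the class of $(\tilde h_i)$ in
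\[\big(\pi_0(\widetilde H_1)\times\dots\times\pi_0(\widetilde H_m)\big)/\pi'.\]
We denote by $\R_\tau$ the open and closed set of points of type $\tau$.
\end{definition}

\section{The extended Weyl group}\label{sec:weyl}

The group $\hW=N_G(\mathfrak a)/Z^0$ is an extension of $W$ by $D:=\pi_0(Z)$. Taking components in the Bruhat decomposition, one has
\[G=\bigsqcup_{w\in\hW}BwB,\qquad N^-P=\bigsqcup_{d\in D}N^-dB,\]
and $BwB\cdot Bw'B=Bww'B$ whenever the lengths in $W$ add.

Put $N_j^-=N^-\cap H_{\{j\}}$. For $j\in\Pi_1$ an $\mathfrak{sl}_2$-triple gives one-parameter subgroups $x_j(t)\in N^+$ and $y_j(t)\in N_j^-$, and a lift $\sigma_j\in\hW$ of the reflection $s_j$ such that
\[y_j(t)\in B\sigma_j^{\sgn t}B\qquad(t\neq0).\]
We set $\gamma_j=\sigma_j^2\in D$. For $j\notin\Pi_1$ the set $N_j^-\setminus\{1\}$ is connected, so it lies in a single cell $B\sigma_jB$. This set is stable under inversion and under conjugation by $Z$, and thus $\sigma_j$ has order two and commutes with $D$.

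For $i\in\Pi_1$ let $\chi_i(d)$ be the sign by which $d\in D$ acts on $\mathfrak g_{\alpha_i}$. Then
\begin{equation}\label{conj}
d\sigma_id^{-1}=\sigma_i^{\chi_i(d)},\qquad \chi_i(\gamma_j)=(-1)^{\langle\alpha_i,\alpha_j^\vee\rangle}.
\end{equation}
In particular $\sigma_i$ commutes with $\gamma_j$ if $\chi_i(\gamma_j)=1$, and
\begin{equation}\label{conj2}
\sigma_i^{\eta}\gamma_j\sigma_i^{-\eta}=\gamma_i^{\eta}\gamma_j\qquad\text{if }\chi_i(\gamma_j)=-1\text{ and }\eta=\pm1.
\end{equation}

For $J\subset\Pi$, the kernel of the surjection $D\rightarrow\pi_0(H_J)$ is the image of $\pi_1(P_J/P)$. The one-dimensional Bruhat cells show that it is the subgroup $D_J$ generated by the $\gamma_j$ with $j\in J\cap\Pi_1$. In particular the $\gamma_j$ generate $D$. If $G$ is simply connected then $D=\pi_1(G/P)$, and one has the following presentation.

\begin{theorem}[\cite{Wi}]\label{wig}
For $G$ simply connected, the group $D$ has generators $\gamma_j$, $j\in\Pi_1$, and defining relations $\gamma_j\gamma_i\gamma_j^{-1}=\gamma_i^{\chi_i(\gamma_j)}$.
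\end{theorem}

Until Section \ref{sec:components} we assume that $\Theta\neq\emptyset$, although the results of Sections \ref{sec:gal} and \ref{sec:polygon} do not need this. Number $\Pi_1$ as $1,\dots,s$, with $\Theta$ first, so that each $j\geq2$ has exactly one earlier neighbour $j^-$. Then $\chi_j(\gamma_{j^-})=-1$. Let $D_{\leq j}=\langle\gamma_1,\dots,\gamma_j\rangle$, and let $D'$ be generated by the $\gamma_j$ with $j\notin\Theta$. Since $\chi_i(\gamma_j)=1$ for $i\in\Theta$ and $j\notin\Theta$, the group $D'$ lies in $\ker\chi$, and by (\ref{conj2}) it is normal in $\hW$. Similarly $D_{\leq j}$ is normalized by $\sigma_1,\dots,\sigma_j$.

\begin{lemma}\label{group}
Let $G$ be simply connected. Then $D_{\leq j-1}$ has index two in $D_{\leq j}$ for $j\geq2$. If $|\Theta|\geq2$, then $D_{\leq2}$ is the quaternion group of order $8$. If $|\Theta|=1$, then $D=\langle\gamma_1\rangle\times D'$ is abelian, and there is a homomorphism $\deg:\hW\rightarrow\mathbb Z$ with $\deg\sigma_1=1$ and $\deg\sigma_j=0$ for $j\neq1$.
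\end{lemma}

\begin{proof}
Let $j\geq2$. If $j\in\Theta$, then $\gamma_j$ and $\gamma_{j^-}$ invert each other, so $\gamma_j^2=\gamma_{j^-}^2$. If $j\notin\Theta$, then by induction $\gamma_{j^-}$ both commutes with $\gamma_j$ and inverts it, so $\gamma_j^2=1$. By Theorem \ref{wig} the $\gamma_j$ map to a basis in a quotient $\mathbb Z_2^s$ of $D$, and this gives the index.

Suppose $|\Theta|\geq2$. Consider the group of elements $\pm e_{j_1}\cdots e_{j_k}$, where the $e_j$, $j\in\Theta$, have square $-1$, anticommute when adjacent and commute otherwise. The relations of $D$ hold for $\gamma_j\mapsto e_j$ on $\Theta$ and $\gamma_j\mapsto1$ off $\Theta$. Hence $\gamma_1^2\neq1$, and $D_{\leq2}$ is the quaternion group.

Suppose $|\Theta|=1$. The presentation gives $D=\mathbb Z\gamma_1\times\mathbb Z_2^{s-1}$. The homomorphism $D\rightarrow\mathbb Z$ with $\gamma_1\mapsto2$ is $\hW$-invariant by (\ref{conj2}), so the transfer extends it to a homomorphism $\hW\rightarrow\mathbb Q$. This sends $\sigma_1$ to $1$ and kills the other $\sigma_j$, which have finite order.
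\end{proof}

\section{A combinatorial model for galleries of flags}\label{sec:gal}

We call the points of $G/P$ \emph{flags}. Two flags $xP,x'P$ are in position $w\in W$ if $x^{-1}x'\in PwP$, and a flag is \emph{generic} if it lies in $N^-P/P$.

\begin{definition}
For a word $\ii=(i_1,\dots,i_\ell)$ in $\Pi$, let $\Gal(\ii)$ be the manifold of \emph{galleries} $F_0=P,F_1,\dots,F_\ell$ such that $F_{k-1},F_k$ are in position $s_{i_k}$ and $F_\ell$ is generic. The \emph{chart} is the dense open subset where all the $F_k$ are generic.
\end{definition}

In the chart $F_k=v_1\cdots v_kP$ for unique and arbitrary $v_k\in N^-_{i_k}\setminus\{1\}$. Its components are thus labelled by \emph{sign vectors} $\eps$, where $\eps_k=\sgn t_k$ if $i_k\in\Pi_1$ and $v_k=y_{i_k}(t_k)$, and by convention $\eps_k=1$ if $i_k\notin\Pi_1$.

\begin{definition}
Let $k<l$ be consecutive occurrences of a letter $j\in\Pi_1$ with $\eps_k\neq\eps_l$. The \emph{move} $(k,l)$ changes $\eps_k$, $\eps_l$, and each $\eps_p$ with $k<p<l$, $i_p\in\Pi_1$ and $\chi_{i_p}(\gamma_j)=-1$. Sign vectors related by moves are \emph{equivalent}. The \emph{value} of $\eps$ is
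\[q(\eps)=\sigma_{i_1}^{\eps_1}\cdots\sigma_{i_\ell}^{\eps_\ell}\in\hW.\]
We call $\eps$ \emph{convex} if, for each $j\in\Theta$, all occurrences of $j$ have the same sign.
\end{definition}

Extended by the identity where $\eps_k=\eps_l$, a move is a transvection over $\mathbb Z_2$. For reduced words in $SL(n,\mathbb R)$, moves and values appear in this form in \cite{AS}. Moves preserve values, by (\ref{conj}) and the identity $\sigma_jw\sigma_j^{-1}=\sigma_j^{-1}(\gamma_jw\gamma_j^{-1})\sigma_j$. They also preserve convexity. Indeed, a convex vector only admits moves with $j\notin\Theta$, and these do not change the signs of letters in $\Theta$.

\begin{proposition}\label{moves}
The components of $\Gal(\ii)$ correspond to the equivalence classes of sign vectors.
\end{proposition}

\begin{proof}
As in \cite{De}, stratify $\Gal(\ii)$ by the elements $e_k\in W$ with $F_k\in N^-e_kP/P$, so that $e_0=e_\ell=1$. Write $j=i_k$. The flags in position $1$ or $s_j$ to $F_{k-1}$ form a sphere of dimension $\dim N_j^-$. One of its points lies in the orbit of the longer of $e_{k-1},e_{k-1}s_j$, and the others lie in the orbit of the shorter. Hence the codimension of a stratum is the sum of the $\dim N^-_{i_k}$ over the steps at which $e_k$ increases. A stratum of codimension one is therefore given by consecutive occurrences $k<l$ of some $j\in\Pi_1$, with $e_p=s_j$ for $k\leq p<l$ and $e_p=1$ otherwise. Strata of larger codimension do not affect components.

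Take a point of such a stratum, and translate by $N^-$ so that $F_{k-1}=P$. Then $F_p=\dot s_jv'_{k+1}\cdots v'_pP$ for $k\leq p<l$, with arbitrary $v'_p\in N^-_{i_p}\setminus\{1\}$. Apply $x_j(t)$, for small $t\neq0$, to all the flags $F_k,\dots,F_\ell$. In the adjoint group one has
\[x_j(t)\dot s_j=y_j(1/t)\,\alpha_j^\vee(t)\,x_j(-1/t),\]
and $x_j$ commutes with $N_i^-$ for $i\neq j$. So the new gallery lies in the chart, with
\[t_k=1/t,\qquad v_p=\alpha_j^\vee(t)\,v'_p\,\alpha_j^\vee(t)^{-1}\quad(k<p<l).\]
As $t\rightarrow0$ the flag $F_l$ tends to a generic flag. Thus $t_k+t_l$ stays bounded, and $\eps_l=-\eps_k$. The signs outside $[k,l]$ do not depend on $t$ and are arbitrary. Hence crossing the stratum performs the move $(k,l)$, and every move arises in this way.
\end{proof}

We may thus speak of the value of a component, and of convex components. Two flags in position $w$ are joined by a unique gallery for each reduced word of $w$. A braid move $\ii\rightarrow\ii'$ therefore identifies $\Gal(\ii)$ with $\Gal(\ii')$.

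\begin{proposition}\label{braid}
This identification preserves values and convexity of components.
\end{proposition}

\begin{proof}
Each component has a point lying in both charts. At such a point the braid move replaces one factorization of an element $v\in N^-$, along a reduced word in two letters $i,j$, by another. The value of this block is unchanged, since it is the label of the cell $BwB$ containing $v$.

It remains to show that if each letter of $\Theta$ has constant sign in one factorization, then it has the same constant sign in the other. This is clear if $s_i,s_j$ commute, or if $i,j\notin\Theta$. Suppose that $i,j\in\Theta$ are adjacent. An automorphism $y_i(t)\mapsto y_i(\pm t)$, $y_j(t)\mapsto y_j(\pm t)$ reduces us to positive signs, and the set of products with positive parameters does not depend on the reduced word \cite[\S2]{Lu}. Finally, suppose that $i\in\Theta$ is adjacent to $j\notin\Theta$. Then $i$ occurs twice in each factorization. The sum of its two signs is the degree of the cell containing $v$ in the simply connected group of $\mathfrak{so}(2,n)$, and so is the same for both.
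\end{proof}

\section{The orbits of the moves}\label{sec:orbits}

In this section $G$ is simply connected. Let $\Delta$ be the positive braid of $w_0$. Conjugation by $\Delta$ permutes the generators of the braid monoid, so that factors $\Delta$ can be collected on the left. Moreover, a product of $k$ reduced words is a left divisor of $\Delta^k$ \cite{BS}. By Proposition \ref{braid}, we may use these facts to choose the beginning of a word.

Let $\omega$ be a reduced word for $w_{0,\Pi_1}$ which has a word for each $w_{0,\{1,\dots,j\}}$ as an initial segment. The letters first occur in $\omega$ in the order $1,\dots,s$. For $j\geq2$, the first $j$ is immediately followed by $j^-$. Indeed, the part added at stage $j$ is a minimal coset representative of length at least two, all of whose reduced words start with $j$.

We shall use words which begin with $211121\,\omega$ or $212\,\omega$ when $|\Theta|\geq2$, and with $1\,\omega$ or $\omega$ when $|\Theta|=1$. For an initial segment whose largest letter in $\Pi_1$ is $j$, all values lie in one coset of $D_{\leq j}$. A set of sign vectors on the segment is \emph{full} if its values fill this coset. When $|\Theta|=1$, we fix the signs of all occurrences of the letter $1$, and define fullness using $D'\cap D_{\leq j}$ instead.

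\begin{lemma}\label{full}
Consider a full set on the first $k-1$ letters of such a word.
\begin{enumerate}
\item[(i)] If $k$ is not the first occurrence of a letter of $\Pi_1$, the set stays full after appending any one admissible sign.
\item[(ii)] If $k$ is the first occurrence of $j\geq2$, the set stays full after appending both signs.
\item[(iii)] If $k$ is the first occurrence of $j\geq3$, one also gets a full set on $k+1$ letters by appending one prescribed sign $\eps_k$ and both signs $\eps_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii) and (iii) the two choices give two cosets of the previous group. They differ by a conjugate, under $\langle\sigma_1,\dots,\sigma_{j-1}\rangle$, of $\gamma_j$ in case (ii), and of $\gamma_j^{\eps_k}\gamma_{j^-}$ in case (iii), by (\ref{conj2}). These elements are not in $D_{\leq j-1}$, and the index is two by Lemma \ref{group}.
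\end{proof}

For $|\Theta|\geq2$ we need a calculation in the quaternion group. Put $a=\sigma_1$, $b=\sigma_2$ and $c=bab^{-1}$. Then $b^\eta a^nb^{-\eta}=c^{\eta n}$ for $\eta=\pm1$. The element $c^2=\gamma_2\gamma_1$ generates a subgroup of order four containing neither $\gamma_1$ nor $\gamma_2$. Each of the following lists has exactly eight elements, and so fills a coset of $D_{\leq2}$:
\begin{enumerate}
\item[(L1)] $c^na^{\pm1}$, for $n=\pm1,\pm3$;
\item[(L2)] $c^n$, for $n=\pm1,\pm3$, together with $b^\eta a^{\pm1}b^\eta=c^{\pm\eta}\gamma_2^\eta$, for $\eta=\pm1$;
\item[(L3)] $b^{\pm1}a^{\pm1}b^{\pm1}a^{\pm1}$;
\item[(L4)] $b^{\pm1}a^{\pm1}b^{\eta}a^{\pm2}$, for one fixed $\eta$.
\end{enumerate}
The first two cases are immediate. In (L3) the first three factors give all of (L2) except $c^{\pm3}$, and the sets $\{c^{\pm3}a\}$ and $\{c^{\pm3}a^{-1}\}$ are disjoint. In (L4) the four elements $b^{\pm1}a^{\pm1}$ are distinct modulo the central element $a^4$.

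We denote by $\ell_1$ the number of occurrences of the letter $1$ in $\ii$. If $|\Theta|=1$, then $|\deg q(\eps)|\leq\ell_1$, with equality exactly when $\eps$ is convex.

\begin{proposition}\label{exist}
Let $w\in\hW$ be a lift of $s_{i_1}\cdots s_{i_\ell}$.
\begin{enumerate}
\item[(i)] If $|\Theta|\geq2$ and the braid of $\ii$ is $\Delta^2\beta$, where $\beta$ involves the letter $1$, then $w$ is the value of a non-convex component.
\item[(ii)] If $|\Theta|=1$, the braid of $\ii$ is divisible by $\Delta$ and $|\deg w|\leq\ell_1$, then $w$ is the value of a component.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), start the word for $\Delta^2$ with $212\,\omega=212121\cdots$. Give opposite signs to position $6$ and to a letter $1$ in $\beta$, and apply (L3) and Lemma \ref{full}. For (ii), start the word with $\omega$. Since $\deg w\equiv\ell_1$ modulo $2$, we can choose signs for the letter $1$ with sum $\deg w$. Lifts of the same degree differ by $D'$, so Lemma \ref{full} applies again.
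\end{proof}

\begin{proposition}\label{unique}
If the braid of $\ii$ is divisible by $\Delta^4$, then $\Gal(\ii)$ has at most one non-convex component of each value.
\end{proposition}

\begin{proof}
We may assume that $\ii$ starts with $21\cdot1\cdot121\cdot\omega$ if $|\Theta|\geq2$, and with $1\cdot\omega$ if $|\Theta|=1$. We show by induction on $p$ that non-convex vectors on the first $p$ letters are equivalent whenever they have the same value.

For $|\Theta|=1$ we begin with the word $11$, where this is clear. For $|\Theta|\geq2$ we begin with $211121$. Moves permute $\eps_2,\eps_3,\eps_4$ freely. If $\eps$ is non-convex and $\eps_1=\eps_5$, we can therefore arrange that $\eps_4\neq\eps_6$, and the move $(4,6)$ changes $\eps_5$. Using the move $(1,5)$ if needed, every non-convex vector is equivalent to one with $\eps_1=1$ and $\eps_5=-1$. Its value is $c^{\eps_2+\eps_3+\eps_4}a^{\eps_6}$, which by (L1) determines it up to permuting $\eps_2,\eps_3,\eps_4$.

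Assume the claim for $p$, let $j=i_{p+1}$, and write the longer vectors as $(\eps,\eta)$. If $j\notin\Pi_1$ there is nothing to prove. If $j$ occurs for the first time, the value determines $\eta$ because $\gamma_j\notin D_{\leq j-1}$, and the claim follows. Otherwise let $k\leq p$ be the last earlier occurrence of $j$. When $\eps_k\neq\eta$, write $(\eps',-\eta)$ for the result of the move $(k,p+1)$.

Suppose that $(\eps,\eta)$ is non-convex but $\eps$ is convex. Then $j\in\Theta$ and $\eps_k\neq\eta$, and we claim that $\eps'$ is non-convex. This is clear if $j$ also occurs before $k$. If it does not, then $j\geq3$, the letter $j^-\in\Theta$ occurs before $k$ and at $k+1$, and the move changes $\eps_{k+1}$.

By induction, the non-convex vectors of a given value $w$ thus form at most two classes. They are represented by $(\eps,1)$ and by $(\eps,-1)$ respectively, with $\eps$ non-convex. Assume that both occur. To join them it is enough to find $\eps$ such that
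\begin{equation}\label{goal}
q(\eps)=w\sigma_j^{-1},\qquad\eps_k=-1,\qquad\eps\text{ and }\eps'\text{ are non-convex.}
\end{equation}

Suppose that $|\Theta|\geq2$, so that the word is $21112112\cdots$.
\begin{itemize}
\item If $p=6$, then $k=6$. By (L2) we can obtain the required value with $(\eps_1,\dots,\eps_5)$ non-convex, and the move leaves these five signs alone.
\item If $p=7$, then $k=5$. Take $\eps_2=-\eps_3$ and $\eps_6=\eps_7$, and use (L4).
\item If $p\geq8$, then $k\geq7$. Take $\eps_2=-\eps_3$, and use (L3) on the positions $1,4,5,6$, followed by Lemma \ref{full}. If $k$ is a first occurrence we use part (iii) of the lemma. This is possible because $i_{k+1}=j^-\neq j$, and so $k+1\leq p$.
\end{itemize}
In the last two cases the move does not affect $\eps_2=-\eps_3$, so (\ref{goal}) holds.

Suppose that $|\Theta|=1$. Convexity depends only on the value, and both classes occur, so the last condition in (\ref{goal}) is automatic. The signs of the letter $1$ may be chosen freely subject to their sum, and they are not all equal. Lemma \ref{full} then gives (\ref{goal}), unless $k=3$ is the first occurrence of $j=2$. In that case the word starts with $1121$. Choose $\eps$ of the required value with $\eps_2\neq\eps_4$, and if $\eps_3=1$ apply the move $(2,4)$, which changes it.
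\end{proof}

\section{Cutting the surface into a polygon}\label{sec:polygon}

In this section and the next, $G$ need not be simply connected. Fix a component $\tau_i$ of each $H_i$, and let $\R'\subset\R$ be the subset where $h_i\in\tau_i$. For simply connected $G$ this is $\R_\tau$. We shall replace the equation of $\R'$ by an open condition on a product $g_1\cdots g_n$, whose factors we call \emph{sides}. These are of two kinds.
\begin{itemize}
\item A \emph{pair} consists of sides $\nu<\nu'$ with $g_{\nu'}=g_\nu^{-1}$, where $g_\nu$ ranges over $G$. For a pair we put $I=\Pi$ and $w=w_0$.
\item A \emph{single} side ranges over a double coset $P_I^0\dot wB$, where $I\subset\Pi$ and $\dot w\in N_G(\mathfrak a)$ lifts the longest element $w$ of a coset $W_Iw$.
\end{itemize}
A side is \emph{long} if $w=w_0$. Let $\Xi$ be the manifold of all $(g_1,\dots,g_n)$, and put
\[X=\{(g_1,\dots,g_n)\in\Xi\ :\ g_1\cdots g_n\in N^-B\}.\]

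\begin{proposition}\label{polygon}
There is a space $X$ of this form whose components are in natural bijection with those of $\R'$. Its pairs are given by the variables $A_l,A_l',C_i$, in the order in which they appear in $\Gamma$. The sets $I$ of its single sides are among $\emptyset$, $J_i$ and $-w_0J_i$, and each $J_i$ occurs. It has at least
\[4g+2(m-1)+2(n_1+\dots+n_m)-2\]
long sides.
\end{proposition}

\begin{proof}
Each step below passes to the total space or to the base of a fibre bundle with connected fibres. Write $\mu_1=p\,u_{11}^-\,\mu_1'$, where $p=h_1u_{11}^+$ ranges over a component of $P_{J_1}$. Eliminating $u_{11}^-$, the equation becomes $\mu_1'\Gamma p\in U^-_{J_1}$. Now $N^-B\cong U_{J_1}^-\times O$, where $O=(N^-\cap H_1)B$ is a connected subset of $P^0_{J_1}$. A factor in $O$ can be absorbed by $p$, so we may replace the condition by
\[\mu_1'\Gamma p\in N^-B.\]
The last side is $p$, with $I=J_1$ and $w=w_{0,J_1}$.

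Next, insert a variable element of $H_i^0$ after each remaining $u_{ik}^\pm$ with $k\leq n_i$. Since $H_i$ normalizes all the groups $U^\pm_{J_{ik}}$, such an element can be moved along and absorbed. For $i\geq2$ it is absorbed by $h_i$, and for $i=1$ it is absorbed by $p$ after conjugating $\Gamma$. The two factors with index $k$ now range over $P_{J_i}^0$ and its opposite. Inserting $\dot w_0\dot w_0^{-1}$ between them, we get factors which range over
\[S=P^0_{J_i}\dot w_0\qquad\text{and}\qquad S=P^0_{-w_0J_i}\dot w_0^{-1}.\]
For $i\geq2$ we include $h_i$ in the first factor of $\mu_i$, which only changes the lift of $w_0$ there. For $k>n_i$ let $\dot v$ lift $w_{0,J_{ik}}w_0$, and write $u^+_{ik}u^-_{ik}=(u_{ik}^+\dot v)(\dot v^{-1}u^-_{ik})$. These two factors range over sections $S$ of $B\dot vB/B$ and $B\dot v^{-1}B/B$.

For each of these sets $S$, the product $SB$ is a double coset of the required form, and so is invariant under $B$ on the left. The fibres of $S\times B\rightarrow SB$ are points or copies of $Z^0(N^-\cap H_I)$, and thus are connected.

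Finally, insert a variable element of $B$ at the end of $\mu_1'$, unless $\mu_1'$ is empty, and at the end of each $\mu_i$ with $i\geq2$. In the first case it is absorbed by $p$ after conjugating $\Gamma$. In the second it is absorbed by $C_i$ and the first factor of $\mu_i$. This replaces the last set $S$ of the product by $SB$. Since $SB$ absorbs $B$ on the left, we can continue leftwards and replace every $S$ by $SB$.
\end{proof}

From now on we assume the hypothesis of Theorem \ref{main}, so that \emph{there are at least four long sides}.

The double coset $P_I^0\dot wB$ is a union of Bruhat cells. Its open cells have labels in $D_I\dot w$, and its cells of codimension one have labels in $\sigma_jD_I\dot w$ with $j\in I\cap\Pi_1$. The same applies to $G$, with $I=\Pi$. For $\lambda=(w_1,\dots,w_n)\in\hW^n$, with $w_{\nu'}=w_\nu^{-1}$ for each pair and with each single label allowed by its side, let $X_\lambda$ be the stratum where $g_\nu\in Bw_\nu B$. We call the strata of codimension one \emph{walls}.

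Choose a reduced word for each side, and let $\ii$ be their concatenation. Put $f_\nu=g_1\cdots g_\nu$. Joining the flags $f_0P,\dots,f_nP$ by galleries gives a map $X_\lambda\rightarrow\Gal(\ii)$.

\begin{proposition}\label{strata}
The map $X_\lambda\rightarrow\Gal(\ii)$ is a bundle with connected fibres over the union of the components of value $w_1\cdots w_n$. Over the chart one has $f_\nu\in N^-d_\nu B$, where $d_\nu\in D$ is determined by $d_0=1$ and
\begin{equation}\label{labels}
w_\nu=d_{\nu-1}^{-1}\,q_\nu\,d_\nu,
\end{equation}
for $q_\nu$ the value of the part of the sign vector on side $\nu$.
\end{proposition}

\begin{proof}
Given a gallery, the flags at the ends of the sides lift uniquely to cosets $f_\nu B$ with $f_0B=B$ and $f_{\nu-1}^{-1}f_\nu\in Bw_\nu B$. In the chart, the product of the $v_k$ along side $\nu$ lies in $Bq_\nu B$, since the word is reduced. This gives (\ref{labels}), and hence $w_1\cdots w_n=q(\eps)d_n$. The element $d_n$ is defined and locally constant on all of $\Gal(\ii)$. So $f_n\in N^-B$ exactly on the components of value $w_1\cdots w_n$.

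It remains to choose the $f_\nu$ in their cosets, with $f_0=1$. Single sides impose no further condition. A pair requires an element $e\in G$ with
\[f_{\nu'}=ef_{\nu-1},\qquad f_{\nu'-1}=ef_\nu.\]
The elements $e$ which satisfy this at the level of cosets form a torsor under a conjugate of the connected group $B\cap\dot w_\nu B\dot w_\nu^{-1}$. Moreover, the graph on $\{0,\dots,n\}$ with edges $\{\nu-1,\nu'\}$ and $\{\nu,\nu'-1\}$ is a forest. Indeed, a commutator contributes a path through its five vertices from the first to the last, and $C_i$ contributes an edge joining its two outer vertices and an isolated edge joining its two inner ones. Once the elements $e$ are chosen, we are therefore free to choose $f_\nu$ at one vertex of each tree not containing $0$, and these choices determine all the others. Each such choice ranges over a copy of $B$.
\end{proof}

We call a component of $X_\lambda$ convex if its image is. By Proposition \ref{braid}, this does not depend on the reduced words. Since $X$ is a manifold, its components are obtained by joining components of open strata across walls. The two neighbours of a component of a wall can be read off at any point lying over the chart, as follows.

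\begin{lemma}\label{wall}
Consider a point over the chart in a wall, where $w_\nu$ lies over $s_jw$ with $j\in I\cap\Pi_1$. Replacing $g_\nu$ by $y_j(t)g_\nu$, for small $t\neq0$, gives a point of the open stratum with label $\sigma_j^{\sgn t}w_\nu$. Its word has an extra letter $j$ at the start of side $\nu$ and, for a pair, at the end of side $\nu'$. The signs of these letters are
\[\chi_j(d_{\nu-1})\sgn t\qquad\text{and}\qquad-\chi_j(d_{\nu'})\sgn t.\]
All other signs, and the elements $d_0,\dots,d_n$, are unchanged.
\end{lemma}

\begin{proof}
The new flags are $f_{\nu-1}y_j(t)P$ and $f_{\nu'}y_j(t)P$. They tend to $f_{\nu-1}P$ and $f_{\nu'}P$ as $t\rightarrow0$, and the rest of the gallery varies continuously. The group $B$ fixes the base point of the circle $P_{\{j\}}/P$ and preserves its orientation, while $d\in D$ changes the orientation by $\chi_j(d)$. This gives both signs, the second step being traversed backwards.
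\end{proof}

\section{The positive locus}\label{sec:positive}

On a convex component, moves change the $q_\nu$ only by elements of $D'\subset\ker\chi$. By (\ref{labels}), the elements $\chi(d_\nu)$ thus depend only on the component. The following definition is modelled on the positivity of framed local systems in \cite{FG,GRW}: both the polygon and its gluings should be positive.

\begin{definition}
A component of an open stratum of $X$ is \emph{positive} if $J_i\cap\Theta=\emptyset$ for all $i$, the component is convex, and
\[\chi(d_{\nu-1})=\chi(d_{\nu'})\qquad\text{for every pair }\nu<\nu'.\]
The \emph{positive locus} $\R^+$ is the union of the components of $\R$ which correspond, under Proposition \ref{polygon}, to components of $X$ containing a positive one.
\end{definition}

\begin{proposition}\label{positive}
A positive component is adjacent only to positive components, and only across walls with $j\notin\Theta$. A convex component which is not positive is adjacent to a non-convex one.
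\end{proposition}

\begin{proof}
Consider a wall adjacent to a positive component, and suppose that $j\in\Theta$. The sets $I$ of the single sides do not meet $\Theta$, so the wall comes from a pair. By Lemma \ref{wall} the two extra letters $j$ have opposite signs, which contradicts convexity. So $j\notin\Theta$. Crossing the wall then changes neither the signs of letters in $\Theta$ nor the $d_\nu$, and this proves the first statement.

Now take a convex component of $X_\lambda$ which is not positive. There is then some $j\in\Theta$ with either a single side $\nu$ such that $j\in I$, or a pair such that $\chi_j(d_{\nu-1})=-\chi_j(d_{\nu'})$. Choose the words so that side $\nu$ starts with $j$, at position $k$, and for a pair so that side $\nu'$ ends with $j$, at position $k'$. Let $\eps$ be a sign vector of the component, and put $\eta=\eps_k\chi_j(d_{\nu-1})$.

Delete these positions, keep all the $d_\nu$, and define new labels by (\ref{labels}). By (\ref{conj}), the label $w_\nu$ becomes $\sigma_j^{-\eta}w_\nu$. For a pair one has $\eps_{k'}=\eps_k$, so $w_{\nu'}$ becomes $w_{\nu'}\sigma_j^{\eta}$, which is the inverse of $\sigma_j^{-\eta}w_\nu$. The new labels thus define a wall, and by Proposition \ref{strata} it contains a point with the shortened sign vector.

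By Lemma \ref{wall}, the neighbour with $\sgn t=\eta$ has labels $\lambda$ and sign vector $\eps$, so it is the given component. In the other neighbour the one or two deleted signs are reversed. That neighbour is non-convex, because $j$ occurs in each of the four long sides.
\end{proof}

Hence a component of $X$ corresponds to a component of $\R^+$ exactly when it contains no non-convex component of an open stratum. The definition of positivity is compatible with coverings of $G$.

\begin{proposition}\label{count}
The locus $\R^+$ is $\mathbf H$-invariant, and it is non-empty exactly when $J_i\cap\Theta=\emptyset$ for all $i$. If it is non-empty and $\Theta=\Pi_1$, then $\R^+/\mathbf H$ has $|{\rm coker}\,\chi|\cdot|\ker\chi|^{2g+m-1}$ components.
\end{proposition}

\begin{proof}
We may assume that $J_i\cap\Theta=\emptyset$ for all $i$. We let the components $\tau_i$ vary, so that the labels of the $m$ sides containing the $h_i$ are free. Fix an open label on every other single side, and fix a convex sign vector $\eps$. We describe the remaining labels through the $d_\nu$.

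For a pair put $\delta=d_{\nu'}d_{\nu-1}^{-1}$. By (\ref{labels}), the relation $w_\nu w_{\nu'}=1$ is equivalent to
\[d_{\nu'-1}d_\nu^{-1}=q_{\nu'}\,\delta\,q_\nu.\]
Add the single sides with fixed labels, as edges, to the forest in the proof of Proposition \ref{strata}. The result is again a forest. It consists of the tree containing $0$, the isolated vertex $n$, and one tree for each $\mu_i$ with $i\geq2$. Since $d_0=d_n=1$, the labels correspond to a free choice of $\delta\in D$ for each of the $2g+m-1$ pairs, and of $d_\nu\in D$ at the first vertex of each $\mu_i$ with $i\geq2$. Positivity means that every $\delta$ lies in $\ker\chi$. In particular $\R^+\neq\emptyset$.

Every component of $H_i$ meets $Z$, and the action of $Z^m\subset\mathbf H$ carries over to the union of the spaces $X$. An element $z\in Z\subset H_i$ with $i\geq2$ multiplies the $f_\nu$ at the vertices of $\mu_i$ on the right by elements of $Z$, the first of which is $z^{-1}$. It fixes the gallery and every $\delta$. An element $z\in Z\subset H_1$ translates the gallery by $z$, so it multiplies the signs of each $j\in\Theta$ by $\chi_j(z)$, and it conjugates every $\delta$. Thus $\R^+$ is invariant.

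Suppose now that $\Theta=\Pi_1$. Then $D_I=1$ for every single side, so there was no choice in the fixed labels. A convex vector admits no moves, and a positive component is adjacent to no wall. The components of $\R^+$ are therefore indexed by
\[\{\pm1\}^\Theta\times(\ker\chi)^{2g+m-1}\times D^{m-1}.\]
The groups $H_i$ with $i\geq2$ act transitively on the last factor and trivially on the others. By (\ref{conj}) the group $\ker\chi$ is central in $D$, so on the first two factors $H_1$ acts only through $\chi$. The count follows.
\end{proof}

\section{Connected components of $\M$}\label{sec:components}

It remains to join the non-convex components of different open strata.

\begin{proposition}\label{join}
For $G$ simply connected, all non-convex components of the open strata lie in one component of $X$.
\end{proposition}

\begin{proof}
The braid of an open stratum is divisible by $\Delta^4$. By Propositions \ref{unique} and \ref{strata}, each open stratum has at most one non-convex component. Any two open labellings are related by \emph{elementary changes} $w_\nu\mapsto\gamma_j^{\pm1}w_\nu$ with $j\in I\cap\Pi_1$, where for a pair $w_{\nu'}$ changes accordingly. By Lemma \ref{wall}, each elementary change corresponds to a wall. The word of a wall is obtained by shortening at most two sides, by one letter each.

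Suppose that $|\Theta|\geq2$. By Proposition \ref{exist}, every open stratum has a non-convex component. The braid of a wall is $\Delta^2\beta$, where $\beta$ contains a reduced word of length at least $\ell(w_0)-1$. Such a word involves every letter, so the wall also has a non-convex component. By Lemma \ref{wall}, both neighbours of that component are non-convex. Thus every elementary change joins the two non-convex components concerned.

Suppose that $|\Theta|=1$, and put $\deg\lambda=\deg(w_1\cdots w_n)$. By Proposition \ref{exist}, an open stratum has a non-convex component exactly when
\begin{equation}\label{slab}
|\deg\lambda|\leq\ell_1-2,
\end{equation}
and it is then connected. If two such labellings differ by an elementary change, the wall between them has at least $\ell_1-2$ letters $1$, and its degree is the mean of theirs. It is therefore non-empty, and it joins the two strata.

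Finally, any two labellings satisfying (\ref{slab}) can be related by elementary changes which preserve (\ref{slab}). Indeed, the changes commute because $D$ is abelian, and each alters the degree by $0$ or $\pm2$. Since $\ell_1\geq4$, as long as changes of both signs remain to be made, one of them preserves (\ref{slab}). After that the degree moves monotonically to its final value.
\end{proof}

Suppose that $|\Theta|=1$ and that $1\notin J_i$ for all $i$. Then the homomorphism $\deg$ of $\widetilde G$ is defined on each $\pi_0(\widetilde H_i)=D/D_{J_i}$, where it takes even values. We define the \emph{Toledo number} by
\[T(\tau)=\tfrac12\sum_{i=1}^m\deg\tilde h_i,\]
which is unchanged by $\pi'$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Theta=\emptyset$ we put $\R^+=\emptyset$. For $\widetilde G$ one then has $D=1$, so there is one topological type, one open stratum and one sign vector. Hence $\R$ is connected, and the theorem holds.

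Let $\Theta\neq\emptyset$. The locus $\R^+$ is a union of components, so it is open and closed. One has $J_i\cap\Theta=\emptyset$ exactly when no root of $W\Theta$ vanishes on $Q_i$. Invariance and parts (b) and (d) thus follow from Proposition \ref{count}.

For (a) and (c) we may take $G$ simply connected, since $\R_\tau\setminus\R^+$ is the image of the corresponding set for $\widetilde G$ and any one lift of $\tau$. Part (a) then follows from Propositions \ref{positive} and \ref{join}. If $|\Theta|\geq2$, part (c) follows from Proposition \ref{exist}. If $|\Theta|=1$ and some $J_i$ contains $1$, then a single side admits elementary changes of degree $\pm2$. So (\ref{slab}) can be achieved for every $\tau$, and (c) holds again.

In the remaining case $\chi$ is trivial, so every convex component is positive. In the construction of Proposition \ref{polygon}, the degrees of $\dot w_0^{\pm1}$ and of $\dot v^{\pm1}$ cancel, as do those of the two sides of each pair. Hence $\deg\lambda=2T(\tau)$ for every open stratum. By Proposition \ref{exist}, the space $\R_\tau$ is non-empty exactly when $2|T(\tau)|\leq\ell_1$, with equality exactly on $\R^+$.

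The number of letters $1$ in a reduced word is the number of its inversions lying in $W\Theta$, and $W\Theta$ contains $\rho=\dim\mathfrak a$ positive roots. The pairs thus contribute $(4g+2m-2)\rho$ to $\ell_1$. A positive root $\alpha$ occurs in $U^+_{J_{ik}}$ for $\ord\alpha(Q_i)$ values of $k$. Each index $(i,k)$ gives two sides, except for $(1,1)$, and the side $p$ has no letter $1$. So
\[\ell_1=(4g+2m-2)\rho+2\sum_{i=1}^m\ \sum_{\alpha\in W\Theta,\ \alpha>0}\ord\alpha(Q_i)-2\rho,\]
which is twice the bound in (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Theta=\Pi$ and $D\cong\mathbb Z_2^r$. The kernel of $\chi$ is the centre of $G$, so the kernel and the cokernel both have order $\zeta$. The corresponding group $\widetilde D$ for $\widetilde G$ is a central extension of $D$ by $\pi\cong\mathbb Z_2$, and each $\gamma_j^2$ generates $\pi$. By (\ref{conj}), the centre of $\widetilde D$ is the preimage of $\ker\chi$. By Theorem \ref{main}, the non-positive components of $\M$ correspond to the conjugacy classes of topological types.

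Suppose that every $J_i$ is empty. There are two types over each element of $D^m$, and they are conjugate unless that element lies in $(\ker\chi)^m$. This gives $2^{mr}+\zeta^m$ classes, and by part (d) there are $\zeta^{2g+m}$ positive components.

Suppose instead that some $J_i$ is non-empty. Then $\R^+=\emptyset$, and $\pi$ lies in the identity component of $\widetilde H_i$. The types are therefore the elements of the abelian group $\prod_i\pi_0(H_i)$, whose order is $2^e$ with $e=\sum_i(r-|J_i|)$.
\end{proof}

\end{document}
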